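\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Sign patterns up to quadratic length]{Sign patterns in dynamical models for Liouville up to quadratic length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sawin showed that a dynamical model for the Liouville function with vanishing $U^d$ seminorm can omit sign patterns of length about $d^2\log d$, while his positive results reach only length about $d$. We show that the loss of randomness occurs at the quadratic scale. For $k\le d^2/(\log d)^{O(1)}$, every such model has $2^{(1-o(1))k}$ sign patterns of length $k$, and it has all $2^k$ of them if its signs are independent of its profinite factor. Both ranges are optimal up to the power of the logarithm. With no independence assumption, every pattern of length at most $d^{4/3}/(\log d)^{O(1)}$ appears, with at least $1-o(1)$ times the frequency predicted by Chowla's conjecture. The proof is a sieve over positions and frequency scales, carried out in an order dictated by a problem in potential theory.
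\end{abstract}

\section{Introduction}

Chowla's conjecture predicts that the Liouville function $\lambda$ takes each sign pattern in $\{-1,1\}^k$ with frequency $2^{-k}$. Following the work of Matom\"aki and Radziwi{\l}{\l} \cite{MR} and Tao \cite{Tao}, Tao and Ter\"av\"ainen \cite{TT} showed that all patterns of length four occur. The number of patterns of length $k$ was shown to be superlinear in \cite{FH}, at least quadratic in \cite{McN}, and superpolynomial in \cite{MRTTZ}. Much of this work combines an analytic input, the uniformity of $\lambda$ in short intervals (see \cite{Pil} for recent progress), with arguments that need multiplicativity only at small primes. Sawin \cite{Saw} introduced the following axioms to measure what arguments of the second kind can extract from a given amount of uniformity.

\begin{definition}
A \emph{dynamical model for $\lambda$} consists of a probability space $(X,\mu)$, a measure-preserving map $T:X\to X$, a measurable $F:X\to\{\pm1\}$, a map $M:X\to\hat\Z$ taking $\mu$ to Haar measure, and maps $I_n:M^{-1}(n\hat\Z)\to X$ taking the restriction of $\mu$ to $\mu/n$. Almost everywhere on their domains, these satisfy
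\begin{gather*}
M\circ T=M+1,\qquad nM\circ I_n=M,\qquad T\circ I_n=I_n\circ T^n,\\
I_m\circ I_n=I_{mn},\qquad F\circ I_n=\lambda(n)F.
\end{gather*}
The \emph{frequency} of $\epsilon\in\{\pm1\}^k$ is $\mu\{x: F(T^ix)=\epsilon_i\text{ for }1\le i\le k\}$, and $\epsilon$ \emph{appears} if its frequency is positive.
\end{definition}

\begin{definition}
A model is \emph{$d$-Fourier uniform} if the Gowers--Host--Kra $U^d$ seminorm of $F$ is zero. (Sawin also asks for this under congruence conditions, which we will not need.) We call a model \emph{split} if the sequence $(F(T^nx))_{n\ge0}$ is independent of $M(x)$.
\end{definition}

Using polynomials of degree $d$, Sawin built a split $d$-Fourier uniform model with at most $3k^{(d+1)(d+2)/2}$ patterns of length $k$ \cite[Theorems 2.13 and 3.1]{Saw}. This is less than $2^{k/2}$ once $k\ge Cd^2\log d$. He also showed that any prescribed pattern of such a length is omitted by some $d$-Fourier uniform model. In the other direction, the cases of Chowla's conjecture associated with $d$-Fourier uniformity force all patterns of length $2\lceil d/2\rceil+2$ \cite[Proposition 4.1]{Saw}. His paper ends by raising the problem of closing the gap between these linear and quadratic lengths.

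We show that his example is essentially extremal. In the next three theorems, $d$ is larger than an absolute constant. All implied constants in this paper are absolute.

\begin{theorem}\label{main1}
Let $2\le k\le d^2/(\log d)^{60}$. In any $d$-Fourier uniform dynamical model for $\lambda$, every $\epsilon\in\{\pm1\}^k$ agrees in all but $O(k/(\log k)^2)$ places with a pattern that appears. In particular, at least $2^{k-O(k/\log k)}$ patterns of length $k$ appear.
\end{theorem}

\begin{theorem}\label{main2}
In any split $d$-Fourier uniform dynamical model for $\lambda$, every sign pattern of length $k\le d^2/(\log d)^{60}$ appears.
\end{theorem}

\begin{theorem}\label{main3}
In any $d$-Fourier uniform dynamical model for $\lambda$, every sign pattern of length $k\le d^{4/3}/(\log d)^{60}$ appears, with frequency at least $(1-O((\log d)^{-2}))2^{-k}$.
\end{theorem}

By Sawin's example, the ranges in Theorems \ref{main1} and \ref{main2} are sharp apart from the logarithm. Theorem \ref{main3} implies that $d^{4/3-o(1)}$ consecutive signs are close in total variation to independent coin tosses, although $d+2$ of them need not be exactly independent. One case of the problem remains open: for models that are not split, we only locate the length of the shortest pattern that can be omitted between $d^{4/3-o(1)}$ and $d^{2+o(1)}$. We prove no new uniformity for $\lambda$ itself.

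By Tao's entropy decrement argument \cite{Tao} and the theory of nilsystems, used as in \cite{FH}, the theorems reduce to a question whose simplest case is the following. Let $A\subset\R/\Z$ have measure $1/2$, and let $P$ be a random polynomial of degree $d$. Does the sequence $1_A(P(1)),\dots,1_A(P(k))$ take every possible value? A quadratic range is suggested by the theorem of Borwein, Erd\'elyi and K\'os \cite{BEK} that a nonzero polynomial of degree $k$ with bounded integer coefficients vanishes to order $O(\sqrt k)$ at $1$. The difficulty is that $A$ is arbitrary, so its Fourier series may be spread over any number of scales. The analogous question over a prime field is studied in connection with secret sharing and polynomial intersection \cite{BDIR,SW,Sha}. Those papers allow unrelated sets at the different points, but take $d$ proportional to $k$.

We write each of the $k$ conditions as a product of martingale increments, one for each frequency scale, and group the increments into boxes in the plane of position and scale. The boxes are then integrated out one at a time as a curve sweeps across this plane. Section 2 constructs the curve, and Section 3 carries out the sweep. In each box we truncate an expansion in elementary symmetric polynomials, as in Brun's sieve and in work on limited independence such as \cite{GY}. Section 4 returns to dynamical models.

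\section{Polynomials with Prescribed Zeros}

In this section and the next, $k$ is large, $[k]=\{1,\dots,k\}$, $L=\log k$, and $r$ is an even integer with $L^2\le r\le k^{2/3}$. We put
\[Q=rL^{12},\qquad m=rL^{15},\qquad K=\lceil\sqrt{k/m}\,\rceil,\qquad D=Km,\]
and we assume that
\begin{equation}\label{degree} d\ge\sqrt{kr}\,L^{24}.\end{equation}
Thus $D\asymp\sqrt{km}$ and $DL^{16}=o(d)$.

Let $\beta:\Z/K\Z\to[0,\infty)$ have sum $L^2$. We smooth it to a $D$-periodic function on $\R$ by setting
\[\gamma(\tau)=\sum_{l\in\Z/K\Z}\beta(l)\omega(\tau-lm),\qquad \omega(\tau)=\Big(100+\frac{K^2}{\pi^2}\sin^2\frac{\pi\tau}{D}\Big)^{-1/2}.\]

\begin{lemma}\label{gamma}
We have $|\gamma'|\le\gamma/(10m)$, $L^2/K\ll\gamma\le L^2$, $\beta(l)\le10\gamma(lm)$, and $\int_0^D\gamma\ll mL^3$. The mean of $\gamma$ over any interval containing $\tau$ is $O(L\gamma(\tau))$.
\end{lemma}

\begin{proof}
The function $1/\omega$ is at least $10$, equals $10$ at $0$, and is $(1/m)$-Lipschitz. Also $\omega(\tau)\asymp m/\delta$, where $\delta=m+\operatorname{dist}(\tau,D\Z)$, so $\int_0^D\omega\ll mL$. This gives the first four claims. On an interval containing $\tau$ of length at most $\delta/2$ we have $\omega\asymp\omega(\tau)$, and on a longer interval the mean of $\omega$ is $O(mL/\delta)$. This gives the last claim.
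\end{proof}

The next lemma solves an equation of Peierls--Nabarro type. Existence and monotonicity follow the usual arguments of Aubry--Mather theory (compare \cite{LV}).

\begin{lemma}\label{curve}
There is a smooth nondecreasing $U:\R\to\R$ with $U(x+k)=U(x)+D$ such that $\rho(x)=L^{12}\gamma(U(x))$ satisfies
\begin{equation}\label{potential}
U(x)=c+\frac{Dx}{k}-\int_0^k\log\Big|2\sin\frac{\pi(x-y)}{k}\Big|\,\rho(y)\,dy
\end{equation}
for some constant $c$. Moreover $\rho\le Q$, $\int_0^k\rho\ll DL^{15}$, and $U'\ll L^2\rho$.
\end{lemma}

\begin{proof}
Let $g=L^{12}\gamma$, let $\bar g$ be its mean, and let $G$ be a periodic antiderivative of $g-\bar g$. On $\R/k\Z$, let $|\partial|$ multiply the $n$th Fourier coefficient by $2\pi|n|/k$. The functional
\[\frac12\int_0^k u\,|\partial|u-\pi\int_0^kG(Dx/k+u(x))\,dx\]
is invariant under $u\mapsto u+D$. Since $G$ is bounded and $H^{1/2}$ embeds compactly in $L^2$, it has a minimizer $u\in H^{1/2}$. Put $U(x)=Dx/k+u(x)$. The Euler--Lagrange equation is
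\[|\partial|u=\pi(\rho-\bar g).\]
Bootstrapping shows that $u$ is smooth, and comparing Fourier coefficients gives \eqref{potential}. Integrating the equation gives $\int_0^k\rho=k\bar g\ll kmL^{15}/D\ll DL^{15}$. Also $\rho\le L^{14}\le Q$.

Let $h\ge0$ be least such that $U(\cdot+h')\ge U$ for all $h'\ge h$. If $h>0$, the periodic function $v=U(\cdot+h)-U\ge0$ has a zero $x_0$, and the equation gives $|\partial|v(x_0)=0$. But $|\partial|v(x_0)$ is the integral of $v(x_0)-v(x)$ against a positive kernel. So $v$ vanishes identically, although its mean is $Dh/k>0$. Hence $h=0$ and $U$ is nondecreasing.

The conjugate function of $u'$ is $|\partial|u$. Thus $U'+i\pi\rho$ extends holomorphically to the disc, and so does its square. Taking imaginary parts, for every Poisson kernel $\mathcal P$ we get
\[\mathcal P*(U'\rho)=(\mathcal P*U')(\mathcal P*\rho).\]
For an interval $I$ centered at $x$, Lemma \ref{gamma} gives $\int_IU'\rho=\int_{U(I)}g\ll L\rho(x)\int_IU'$. The kernel $\mathcal P$ is a positive mixture of indicators of centered intervals, and $\mathcal P*U'>0$. Therefore $\mathcal P*\rho\ll L\rho$, and the centered maximal function of $\rho$ is $O(L\rho)$.

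Finally,
\[U'(x)=\frac Dk-\frac\pi k\int_0^{k/2}\big(\rho(x-t)-\rho(x+t)\big)\cot\frac{\pi t}k\,dt.\]
For $t\le k^{-5}$ we use $|\rho'|\le\rho U'/(10m)\le U'$, and for larger $t$ we use the maximal function. The result is $U'(x)\ll D/k+k^{-5}\|U'\|_\infty+L^2\rho(x)$. This first gives $\|U'\|_\infty\ll k$. It then gives $U'\ll L^2\rho$, since $\rho\gg1/K\gg D/k$.
\end{proof}

Every translate $U(x-\sigma)$ has the same properties, and the rest of this section applies to any of them.

\begin{lemma}\label{flat}
If $|x'-x|\le10r/\gamma(U(x))$, then $|U(x')-U(x)|\le m/20$.
\end{lemma}

\begin{proof}
As long as $U$ stays within $m$ of $U(x)$, its derivative is $O(L^{14}\gamma(U(x)))$. So it changes by $O(rL^{14})=O(m/L)$.
\end{proof}

\begin{definition}
A set $J\subseteq[k]$ is \emph{sparse} if $|J\cap I|\le\int_I\rho+Q$ for every interval $I\subseteq(0,k]$. In particular, a sparse set has at most $d$ elements.
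\end{definition}

\begin{lemma}\label{zeros}
Let $J$ be sparse and $j\in[k]$. There is a real polynomial $P$ of degree at most $d$ that vanishes on $J\setminus\{j\}$ and satisfies $P(j)=1$ and
\[|P(i)|\le\exp\big(U(j)-U(i)+O(QL)\big)\qquad(i\in[k]).\]
\end{lemma}

\begin{proof}
Start with the multiset $Z=J\setminus\{j\}$. For $n=1,\dots,k$ in turn, add the fewest copies of $n-1/2$ that make $|Z\cap(0,n]|\ge\int_0^n\rho$. Then
\[|Z\cap(0,x]|=\int_0^x\rho+O(Q)\qquad(0\le x\le k).\]
The lower bound holds because $\rho\le Q$. For the upper bound, apply sparsity starting from the last $n$ at which a point was added. In particular $|Z|\ll DL^{15}$. Put
\[\phi(x)=e^{-Dx/k}\prod_{z\in Z}2\sin\frac{\pi(x-z)}k.\]
The function $\log\max(|2\sin(\pi x/k)|,2\sin(\pi/2k))$ has supremum norm and variation $O(L)$ on a period. Substituting it for the kernel in \eqref{potential} costs $O(Q)$. Partial summation now gives
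\[\log|\phi(i)|\le c-U(i)+O(QL).\]
For $i=j$ there is equality, because $j$ is at distance at least $1/2$ from $Z$ modulo $k$.

Write $\phi(x)=\phi_1(x)\prod_{z\in J\setminus\{j\}}(x-z)$. The entire function $\phi_1$ is at most $\exp(O(DL^{15}))$ in modulus on $|x|=4k$. Replacing it by its Taylor polynomial of degree $d-|J|$ changes $\phi$ on $[0,k]$ by at most $\exp(-d+O(DL^{16}))$. This is less than $e^{-D}|\phi(j)|/2$, as $|\phi(j)|\ge e^{-D}k^{-|Z|}$. Since $|U(i)-U(j)|\le D$, we obtain $P$ by dividing the resulting polynomial by its value at $j$.
\end{proof}

Up to logarithms, the degree here pays $D$ for the slope of $U$ and $km/D$ for the zeros. The balance between these two costs is the source of the exponent $2$ in our theorems.

\section{Polynomial Couplings}

\begin{definition}
For $i\in[k]$, let $(S_s)_{s\in\R}$ be an ergodic measure-preserving flow on a standard probability space $(Y_i,\nu_i)$. For $y\in\R^k$ write $S_yx=(S_{y_i}x_i)_i$. A \emph{$d$-coupling} is a probability measure $\nu$ on $\prod_iY_i$, with marginals $\nu_i$, that is invariant under $S_{(P(1),\dots,P(k))}$ for every real polynomial $P$ of degree at most $d$.
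\end{definition}

Any $d+1$ coordinates of a $d$-coupling are independent. Indeed, by interpolation their joint law is invariant under the flow in each coordinate separately, and these flows are ergodic.

Fix a $d$-coupling and measurable functions $f_i:Y_i\to[0,2]$ of mean $1$. We aim to bound $\int\prod_if_i\,d\nu$ from below (Theorem \ref{sieve}), assuming that the scales on which the $f_i$ oscillate are evenly spread in $i$. We begin by defining these scales.

Let $\kappa$ be the probability density proportional to $(\sin(s/4)/s)^4$. It has a finite first moment, and its spectrum lies in $[-1,1]$. Adjoin to each $Y_i$ an independent sequence $\xi=(\xi_l)_{l\in\Z}$ of independent variables with density $\kappa$. Put $\zeta_l(\xi)=\sum_{j\ge l}e^{-jm}\xi_j$, discarding the null set on which these series diverge. The $\sigma$-algebras $\mathcal F_l$ generated by $S_{\zeta_l}x$ and $\xi_{<l}$ increase with $l$. Since $S_{\zeta_l}x$ is independent of $\xi$, we have
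\begin{equation}\label{condexp}
\E[\psi\mid\mathcal F_l](x,\xi)=\int\psi\big(S_{\zeta_l(\xi)-\zeta_l(\xi')}x,\ \xi_{<l},\ \xi'_{\ge l}\big)\,d\xi'.
\end{equation}
We always use this version, so that identities between conditional expectations hold everywhere. Let $\mathcal F_{-\infty}$ be trivial and let $\mathcal F_{\infty}$ be the full $\sigma$-algebra.

Put $\theta=k^{-2}$ and $f_i^+=\theta+(1-\theta)f_i$, and let
\[\alpha_i(l)=\E\log\E[f_i^+\mid\mathcal F_l]-\E\log\E[f_i^+\mid\mathcal F_{l+1}].\]
Then $\alpha_i(l)\ge0$ by Jensen's inequality. By the spectral theorem and ergodicity, $\E[f_i^+\mid\mathcal F_l]$ tends in $L^2$ to $f_i^+$ as $l\to\infty$ and to $1$ as $l\to-\infty$. Hence $\sum_l\alpha_i(l)=-\E\log f_i^+\le2L$.

\begin{definition}
The \emph{profile} of $f_i$ is the function $\beta_i(l)=\sum_{l'\equiv l}\alpha_i(l')$ on $\Z/K\Z$. A \emph{dyadic interval} is a nonempty set $[k]\cap(a2^b,(a+1)2^b]$ with integers $a,b\ge0$. A set $\mathcal B\subseteq[k]\times\Z/K\Z$ is \emph{balancing} if there is a nonnegative $\beta$ on $\Z/K\Z$, with sum at most $L^2$, such that
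\[\sum_{i\in I,\ (i,l)\notin\mathcal B}\beta_i(l)\le r+|I|\beta(l)\]
for all $l$ and all dyadic intervals $I$. Its \emph{weight} is $\mathcal E=\sum_{(i,l)\in\mathcal B}\beta_i(l)$.
\end{definition}

Fix a balancing set, enlarge $\beta$ so that its sum is $L^2$, and take $\gamma$ and $U$ from Section 2. We next reduce to finitely many scales. Choose an integer $l_*$ minimizing $\gamma(l_*m)$, and cut $\Z$ into blocks $[l_*+aK,l_*+(a+1)K)$. Select the block $a=0$, and every block in which the running total of $\sum_i\alpha_i(l)$ first reaches a positive integer. Each run of unselected blocks then carries a total of at most $1$.

Let $l_1<\dots<l_{N-1}$ be the integers in the closures of the selected blocks. Put $l_0=-\infty$, $l_N=\infty$, and $t_n=ml_n$. Then $N\le k^2$. \emph{Level $n$} is the range $[t_n,t_{n+1}]$. It is \emph{short} if it comes from a selected block, and then it has length $m$. Otherwise it is \emph{long}, and its finite endpoints are congruent to $l_*m$ modulo $D$. We write $\E_{i,n}$ for conditional expectation on $\mathcal F_{l_n}$ in coordinate $i$.

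Set $\gamma(\pm\infty)=\gamma(l_*m)$. Let $W_{2j}=W_{2j+1}$ be the largest power of $2$ not exceeding $r/\gamma(t_{2j})$. Consecutive values $\gamma(t_n)$ differ by a factor of at most $e^{1/10}$, so $W_{n+2}/W_n\in\{1/2,1,2\}$. A \emph{box} $B$ at level $n$ is a dyadic interval $[k]\cap I_B$, where $I_B=(x_B,x_B+W_n]$ and $W_n$ divides $x_B$, together with the label $n$. There are at most $k^3$ boxes. We write $\E_B=\prod_{i\in B}\E_{i,n}$.

\begin{lemma}\label{martingale}
There are martingales $(u_{i,n})_{0\le n\le N}$ for the filtration $(\mathcal F_{l_n})$, with $u_{i,0}=1$ and $\theta/2\le u_{i,n}\le4$, for which the following hold. Put
\[b_{i,n}=\sqrt{u_{i,n+1}/u_{i,n}}-1,\qquad h_{i,n}=\E_{i,n}b_{i,n}^2,\qquad \ell_{i,n}=\E_{i,n}\sum_{j\ge0}2^{-j}h_{i,n+j},\]
with $h_{i,n}=0$ for $n\ge N$. Then $\sum_{i\in B}\E\ell_{i,n}\ll r$ for each box $B$ at level $n$, and
\[\sum_i\E[u_{i,N}\,\theta/f_i^+]\ll\mathcal E+1/k.\]
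If $\mathcal B$ is empty, then $u_{i,N}=f_i^+$.
\end{lemma}

\begin{proof}
Fix $i$ and let $v_n=\E_{i,n}f_i^+$. Call $n$ discarded if it is short and $(i,l_n)\in\mathcal B$. Let $\tilde v_n$ be the product of $v_{n'+1}/v_{n'}$ over the discarded $n'<n$. Put $u_{i,n}=v_n/\tilde v_n$, stopped at the first $n$ with $\tilde v_n\notin[1/2,2]$. Each ratio $u_{i,n+1}/u_{i,n}$ is either $v_{n+1}/v_n$ or $1$, and the choice is known at time $n$, so this is a martingale. It does not change at a discarded step, so it stays in $[\theta/2,4]$.

The nonnegative submartingale $\tilde v_n-1-\log\tilde v_n$ has final mean $\sum_{n\text{ discarded}}\alpha_i(l_n)$. By Doob's inequality, the probabilities of stopping sum over $i$ to $O(\mathcal E)$. If there is no stopping, then $u_{i,N}\le2f_i^+$. This proves the displayed bound.

Since $\E_{i,n}(1+b_{i,n})^2=1$, we have $h_{i,n}=-2\E_{i,n}b_{i,n}\le-2\E_{i,n}\log(1+b_{i,n})$. So $\E h_{i,n}\le\E\log v_n-\E\log v_{n+1}$, and $h_{i,n}=0$ if $n$ is discarded. For $B$ at level $n$, it follows that $\sum_{i\in B}\E h_{i,n+j}$ is at most $1$ if level $n+j$ is long, and at most $r+W_n\beta(l_{n+j})\ll re^{j/10}$ if it is short. Now sum over $j$ with weights $2^{-j}$.
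\end{proof}

We will use repeatedly that
\[\E_{i,n}b_{i,n}=-\tfrac12h_{i,n},\quad|\log(1+b_{i,n})|\ll L,\quad h_{i,n}\le\ell_{i,n}\le4,\quad\E_{i,n}\ell_{i,n+1}\le2\ell_{i,n}.\]

\begin{definition}
A box $B$ at level $n$ is \emph{good} at a point if each of the four sums
\[\Lambda_B=\sum_{i\in B}\ell_{i,n},\qquad\sum_{i\in B}\ell_{i,n+1},\qquad\sum_{i\in B}\min(1,b_{i,n}^2),\qquad\frac1L\sum_{i\in B}\log(1+b_{i,n})\]
is at most $rL$ in absolute value there. Put $\Pi_B=\prod_{i\in B}(1+b_{i,n})^2$ and $w_B=\Pi_B1_{B\text{ good}}$. A function has \emph{degree} at most $e$ if it is a finite sum of bounded functions, each depending on at most $e$ of the $k$ coordinates.
\end{definition}

Note that $\prod_B\Pi_B=\prod_iu_{i,N}$. Let $\E^*$ denote expectation when the coordinates are independent and the $i$th has density $u_{i,N}$. Put $\eta=k^{-10}$, $\Psi=\sum_i\theta/f_i^+$, and
\[\Phi_0=1+\frac{\Psi}{\mathcal E+1/k}+\frac1\eta\sum_{\Sigma}\Big(\frac{\Sigma}{rL}\Big)^r,\]
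where $\Sigma$ runs over the four sums of every box.

\begin{lemma}\label{phi}
The function $\Phi_0$ has degree at most $r$, and it satisfies $1\le\Phi_0\le k^{O(r)}$ and $\E^*\Phi_0\ll1$.
\end{lemma}

\begin{proof}
Only the last claim needs proof, and Lemma \ref{martingale} handles $\Psi$. Under $\E^*$, each $\Sigma$ is a sum of independent terms $Z_i=O(1)$. We claim that $|\E^*Z_i|+\E^*Z_i^2\ll\E\ell_{i,n}$. This follows from $u_{i,N}\le4$, except for the mean in the fourth sum. For that, use $(1+b)^2\log(1+b)=b+O(Lb^2)$ to get $|\E^*\log(1+b_{i,n})|\ll L\,\E h_{i,n}$. Hence $\E^*e^{\pm\Sigma}\le e^{O(r)}$, and so $\E^*(\Sigma/rL)^r\le O(1/L)^r\le k^{-13}$.
\end{proof}

We now approximate $\Pi_B$ by a function of low degree. Let $R=\lceil rL^3\rceil$ and $q=2\lceil rL^{11}\rceil$, so that $q\ll Q/L$. Write $a_B=\max(1,\Lambda_B/Q)$.

\begin{lemma}\label{truncate}
There are a polynomial $\chi$, with $0\le\chi\le1$ on $[0,Q]$ and $\chi^2\ge1-\eta$ on $[0,rL]$, and for each box $B$ at level $n$ a function $V_B\ge0$ of $(b_{i,n},\ell_{i,n})_{i\in B}$, of degree at most $q$, such that:
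\begin{enumerate}
\item $V_B\le(4a_B)^q$.
\item If $B$ is good, then $|V_B-\Pi_B|\le\eta V_B$.
\item If $\Lambda_B\le Q$, then $\E_B|V_B-\chi(\Lambda_B)^2\Pi_B|\le2^{-R/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\lceil3L^5\rceil$. The expression $(\sin(s\vartheta)/(s\sin\vartheta))^2$ is a polynomial of degree $s-1$ in $\Lambda=Q\sin^2\vartheta$. It lies in $[0,1]$ for $\Lambda\in[0,Q]$, is at least $8/9$ on $[0,rL]$, and is at most $1/9$ on $[rL^2,Q]$. Let $\chi(\Lambda)$ be the probability that a majority of $\lceil rL^5\rceil$ coins with this bias show heads. Then $\deg\chi\ll rL^{10}$, so $\deg\chi\le q/4$. For an absolute $c>0$, we have $1-\chi\le e^{-crL^5}$ on $[0,rL]$ and $\chi\le e^{-crL^5}$ on $[rL^2,Q]$. Chebyshev's inequality for polynomials gives $|\chi(\Lambda_B)|\le(4a_B)^{q/4}$.

Let $\Theta$ be the sum of the coefficients of $z^0,\dots,z^R$ in $\Xi(z)=\prod_{i\in B}(1+zb_{i,n})$, and put $V_B=\chi(\Lambda_B)^2\Theta^2$. Since $|\Theta|\le e^{O(RL)}$, we get (1).

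For $|z|=2$ and $b=b_{i,n}$ we have
\[\log|1+zb|\le\operatorname{Re}(z)\log(1+b)+O(L\min(1,b^2)).\]
So if $B$ is good, then $|\Xi(z)|\le e^{O(rL^2)}$ on this circle, and $\Xi(1)\ge e^{-rL^2}$. Cauchy's formula gives $\Theta=\Xi(1)(1+O(2^{-R/2}))$, and (2) follows.

For $|z|=2$ we also have $\E_B|\Xi(z)|^2\le\prod_{i\in B}(1+6h_{i,n})\le e^{6\Lambda_B}$. Cauchy's formula gives $(\E_B|\Theta-\Xi(1)|^2)^{1/2}\le2^{-R}e^{3\Lambda_B}$. As $\E_B\Xi(1)^2=1$, this proves (3) when $\Lambda_B\le rL^2$. For $rL^2\le\Lambda_B\le Q$, the left side of (3) is at most $e^{-crL^5}e^{O(RL)}$, which is again small enough.
\end{proof}

Where $\Lambda_B$ is very large, $\E_BV_B$ may be large too. We pass this excess down to the next level. Let $e_n=3q$ for even $n$ and $e_n=4q$ for odd $n$. For intersecting boxes $B$ and $B'$ at levels $n$ and $n+1$, put
\[\Delta_{B,B'}=\sum_{i\in B\cap B'}(\ell_{i,n+1}-\E_{i,n}\ell_{i,n+1}),\qquad A_{B,B'}=1+\Big(\frac{100\Delta_{B,B'}}Q\Big)^{e_{n+1}}.\]
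Let $V_B^+=V_B\prod_{B'}A_{B,B'}$ and $A_B=\prod_{B''}A_{B'',B}$. Here $B'$ and $B''$ run over the boxes meeting $B$ at levels $n+1$ and $n-1$ respectively. There are at most two of each, so $V_B^+$ has degree at most $9q$.

\begin{lemma}\label{absorb}
Let $B$ be at level $n$, let $1\le\Phi\le k^{O(r)}$, and put $\Phi'=\E_B[\Pi_B\Phi]$. Wherever the boxes at level $n-2$ meeting $B$ are all good,
\[\E_B[V_B^+\Phi]\le(1+\eta)A_B\Phi'.\]
\end{lemma}

\begin{proof}
Under $\E_B$, each $\Delta_{B,B'}$ is a sum of independent terms of mean zero, bounded by $4$, with total variance at most $8\Lambda_B$. By Bernstein's moment inequality, its $L^e$ norm for $2\le e\le4q$ is $O(q+\sqrt{q\Lambda_B})=O(Q\sqrt{a_B/L})$. For even $n$ there is at most one $B'$, and $e_n=q+e_{n+1}/2$. For odd $n$ there are at most two, which give independent sums, and $e_n=q+e_{n+1}$. In both cases Lemma \ref{truncate}(1) yields
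\[\E_B[V_B^+-V_B]\le2^{-q}a_B^{e_n}.\]

If $\Lambda_B\le Q$, Lemma \ref{truncate}(3) now gives $\E_B[V_B^+\Phi]\le\Phi'+k^{O(r)}2^{-R/2}$. This suffices, as $\Phi'\ge1$.

Suppose that $\Lambda_B>Q$. Then $\E_B[V_B^+\Phi]\le(10a_B)^{e_n}$. We must have $n\ge1$, since at level $0$ the sum $\Lambda_B$ is a constant $O(r)$. Now
\[\Lambda_B\le\sum_{B''}\Delta_{B'',B}+2\sum_{i\in B}\ell_{i,n-1}.\]
The last sum is $O(rL)$, by goodness if $n\ge2$ and by Lemma \ref{martingale} if $n=1$. Hence some $\Delta_{B'',B}$ is at least $\Lambda_B/4$, and $A_B\ge(25a_B)^{e_n}$.
\end{proof}

We can now describe the sweep. Every box starts out \emph{raw}, is later \emph{opened}, and is finally \emph{removed}. Let $U_\sigma(x)=U(x-\sigma)$, and let $\sigma$ increase from $-\infty$ to $\infty$. A box $B$ at level $n$ is opened when $U_\sigma(x_B)$ first equals $t_{n+1}+m/4$. It is removed when $U_\sigma(x_B)$ first equals $t_n-m/4$. Boxes at level $N-1$ are opened before anything else happens. Boxes at level $0$ are removed after everything else, at some large value of $\sigma$. Simultaneous steps are taken in any order.

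\begin{lemma}\label{schedule}
Suppose that a box $B$ at level $n$ is about to be removed, at time $\sigma$.
\begin{enumerate}
\item Among the boxes meeting $B$, those at level $n+1$ have been removed, those at level $n-1$ are open, and those at level $n-2$ are raw. In particular, the boxes containing a given $i$ are removed in decreasing order of level.
\item If $i$ lies in a raw box at level $n'$, then $t_{n'+1}\le U_\sigma(i)$.
\item Any set consisting of at most $9q$ elements from each open box and at most $r$ further elements is sparse for $U_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{flat}, when a box $B'$ at level $n'$ is opened or removed at a finite threshold, the curve is within $m/20$ of that threshold on $[x_{B'}-2W_{n'},x_{B'}+2W_{n'}]$. Part (1) follows by comparing thresholds, since every level has length at least $m$. Part (2) follows because $U_\sigma$ decreases with $\sigma$.

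For the same reason, if $B'$ is open then $t_{n'}-m/3\le U_\sigma\le t_{n'+1}+m/3$ on $I_{B'}$. So no point lies in more than two such intervals. Moreover $\gamma(U_\sigma)\gg r/W_{n'}$ on $I_{B'}$. For a long level, this uses the choice of $l_*$. Hence the integral of $L^{12}\gamma(U_\sigma)$ over $I_{B'}$ is $\gg Q$, and so exceeds $18q$. An interval $I$ meets at most four of the $I_{B'}$ without containing them, and $36q+r\le Q$. This proves (3).
\end{proof}

Write $\langle G\rangle_y=\int G(S_yx,\xi)\,d\nu(x)\,d\xi$, and put $\|G\|=\sup_{y\in\R^k}\langle G\rangle_y$ for $G\ge0$. At a given step, call a function \emph{tame} if it is $\prod_{B'\text{ raw}}w_{B'}$ times a finite sum of bounded functions, each depending on a sparse set of coordinates. The next lemma is where the invariance of $\nu$ is used.

\begin{lemma}\label{cancel}
Suppose that $B$, at level $n$, is about to be removed. Let $G\ge0$ be $\mathcal F_{l_n}$-measurable in each coordinate of $B$, and let $|\psi|\le e^{O(Q)}$. Suppose that $G$ is tame, and that $G\cdot(\prod_{i\in I}\E_{i,n})\psi$ is tame for every $I\subseteq B$. Then for all $y$,
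\[|\langle G\psi\rangle_y-\langle G\,\E_B\psi\rangle_y|\le\eta\|G\|.\]
\end{lemma}

\begin{proof}
If $n=0$, there are no raw boxes, so both integrands are sums of functions of at most $d$ coordinates. We may then replace $\nu$ by the product measure, and the two integrals are equal.

Let $n\ge1$ and $j\in B$. Given a tame function $H$, let $z_H(s,\xi')$ be the integral $\langle H\rangle_{y+s\mathbf e_j}$ with the variables $\xi_{\ge l_n}$ of coordinate $j$ frozen at $\xi'$. We claim that the bounded function $s\mapsto z_H(s,\xi')$ has spectrum in $[-\Omega,\Omega]$, where $\Omega=e^{t_n-m/10}$.

It is enough to treat one summand, with sparse set $J$. Take $P$ from Lemma \ref{zeros}, applied to $U_\sigma$. By the invariance of $\nu$, we may replace the shift $s\mathbf e_j$ by $s\mathbf e_j-s(P(i))_i$. This moves only the coordinates $i\notin J\cup\{j\}$, and these occur only in raw boxes. By Lemma \ref{schedule}(2), the integrand is $\mathcal F_l$-measurable in such a coordinate, for some integer $l$ with $lm\le U_\sigma(i)$. It therefore depends on $y_i$ and on the variable $\xi_l$ of that coordinate only through $y_i+e^{-lm}\xi_l$. Integrating over these variables convolves in each $y_i$ with a kernel whose spectrum lies in $[-e^{U_\sigma(i)},e^{U_\sigma(i)}]$. So the spectrum in $s$ is bounded by
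\[\sum_i|P(i)|e^{U_\sigma(i)}\le e^{U_\sigma(j)+O(QL)}\le\Omega,\]
because $U_\sigma(j)\le t_n-m/5$. This proves the claim.

Write $\zeta=\zeta_{l_n}$, so that $\E|\zeta|\ll e^{-t_n}$. By \eqref{condexp} and Bernstein's inequality $\|z'\|_\infty\le\Omega\|z\|_\infty$,
\[|\langle H-\E_{j,n}H\rangle_y|=\Big|\iint\big(z_H(0,\xi')-z_H(\zeta(\xi)-\zeta(\xi'),\xi')\big)\,d\xi\,d\xi'\Big|\ll e^{-m/10}\sup|z_H|.\]
By the measurability of $G$, we have $z_G(s,\xi')=z(s+\zeta(\xi'))$ for a single bounded function $z$, and $\E z(s+\zeta)\le\|G\|$ for all $s$. Bernstein's inequality gives $\sup z\le\|G\|+O(e^{-m/10})\sup z$, so $\sup z\le2\|G\|$. Thus $\sup|z_H|\le e^{O(Q)}\|G\|$ for each $H=G\cdot(\prod_{i\in I}\E_{i,n})\psi$. Applying the operators $\E_{j,n}$ one at a time, we obtain a total error of at most $ke^{O(Q)-m/10}\|G\|\le\eta\|G\|$.
\end{proof}

\begin{lemma}\label{weight}
The function $H=\prod_Bw_B$ satisfies $\langle H\rangle_0=1+O(k^{-7})$ and $\langle H\Psi\rangle_0\ll\mathcal E+1/k$.
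\end{lemma}

\begin{proof}
Start with $\Phi=\Phi_0$, and replace $\Phi$ by $\E_B[\Pi_B\Phi]$ whenever a box $B$ is removed. This preserves the degree and the bounds in Lemma \ref{phi}, and it ends with the constant $\E^*\Phi_0$. By Lemma \ref{schedule}(1), the terms of $\Phi_0$ belonging to a box $B$ are unchanged until $B$ is removed. The term involving $\Lambda_B$ is also unchanged by that removal. At each stage put
\[G=\prod_{B\text{ raw}}w_B\prod_{B\text{ open}}V_B,\qquad G^+=\Phi\,G\prod_{\substack{B\text{ open}\\B'\text{ removed}}}A_{B,B'}.\]
We claim that each step, which takes these to $G_1$ and $G_1^+$, satisfies
\begin{equation}\label{step}
\|G^+\|\le(1+2\eta)\|G_1^+\|,\qquad|\langle G-G_1\rangle_0|\ll\eta\|G_1^+\|.
\end{equation}

Suppose that $B$ is opened. We have $\Phi\ge1/\eta$ wherever $B$ is not good. So Lemma \ref{truncate}(2) gives $w_B\le(1+\eta)V_B$ and $|V_B-w_B|\le\eta\Phi V_B$, which imply \eqref{step}.

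Suppose that $B$ is removed. Then $G=V_BG_1$. With $\Phi'=\E_B[\Pi_B\Phi]$, we can write $G^+=V_B^+\Phi\,G_2$ and $G_1^+=A_B\Phi'G_2$, where $G_1\le G_2\le G_1^+$. By Lemma \ref{schedule}, we may apply Lemma \ref{cancel} to $G_2$ with $\psi=V_B^+\Phi$, and to $G_1$ with $\psi=V_B$. Also, the hypothesis of Lemma \ref{absorb} holds wherever $G_2\ne0$. These two lemmas give the first inequality in \eqref{step}. For the second, it remains to check that
\[|\E_BV_B-1|\ll\eta A_B\Phi'\]
wherever $G_2\ne0$. If $\Lambda_B\le rL$, this follows from Lemma \ref{truncate}(3). Otherwise $\Phi'\ge1/\eta$, and $\E_BV_B\le2A_B$ by Lemma \ref{absorb} applied to the constant function $1$.

There are at most $2k^3$ steps. At the start $G=H$ and $G^+=H\Phi_0$. At the end $G=1$ and $G^+=\E^*\Phi_0\ll1$. So \eqref{step} shows first that $\|G^+\|\ll1$ throughout, which bounds $\langle H\Psi\rangle_0$, and then that $\langle H\rangle_0=1+O(k^3\eta)$.
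\end{proof}

\begin{theorem}\label{sieve}
Assume \eqref{degree}. Let $\nu$ be a $d$-coupling, and let $f_i:Y_i\to[0,2]$ have mean $1$.
\begin{enumerate}
\item If the empty set is balancing, then $\int\prod_if_i(x_i)\,d\nu\ge1-O(1/k)$.
\item If there is a balancing set of weight $\mathcal E$, then with $\nu$-probability at least $4^{-k-1}$ we have $f_i(x_i)\ge k^{-2}$ for all but $O(\mathcal E+1)$ values of $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) we have $0\le H\le\prod_if_i^+$. Hence
\[\prod_if_i\ge\prod_if_i^+\prod_i(1-\theta/f_i^+)\ge H(1-\Psi),\]
and we apply Lemma \ref{weight}. In case (2), that lemma and Markov's inequality show that $H$ has integral at least $1/2$ over the set where $\Psi\le C(\mathcal E+1)$, for a suitable absolute $C$. Since $H\le4^k$, this set has the required measure. Each $i$ with $f_i<\theta$ contributes at least $1/2$ to $\Psi$.
\end{proof}

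\begin{remark}
If the $f_i$ have only two different profiles, the empty set is balancing. So part (1) answers the question about $A\subset\R/\Z$ from the introduction. For $k\le d^2/(\log d)^{60}$, every pattern has probability at least $(1-O(1/k))2^{-k}$, uniformly in the measurable set $A$.
\end{remark}

\section{Dynamical Models of $\lambda$}

Fix a $d$-Fourier uniform model. Let $\pi_n$ be the law of $(F(T^{in}x))_{i\in[k]}$, so that $\pi_1$ gives the frequencies of the patterns. We use the following known facts about the correlations $\int\prod_{i=1}^kf_i(T^{in}x)\,d\mu$ of bounded functions on an invertible ergodic system.

\begin{itemize}
\item[(A)] Their averages over the integers $n$ coprime to a fixed $w\ge1$ converge, and so do their averages over the primes. The limits are unchanged if each $f_i$ is replaced by its conditional expectation on a certain factor, which is an inverse limit of ergodic nilsystems. A function with vanishing $U^d$ seminorm is orthogonal to every factor that is a $(d-1)$-step nilsystem. See \cite{HK} and \cite[Section 4]{FH}.
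\item[(B)] An ergodic nilsystem can be written as $G/\Gamma$ with the terms $G_j$ of the lower central series connected for $j\ge2$. There, the limit over all $n$ is $\int\prod_if_i(x_i)\,d\nu_{\mathbb N}$, where $\nu_{\mathbb N}$ is the Haar measure of the Hall--Petresco nilmanifold in $(G/\Gamma)^k$. This measure is invariant under $(g^{\binom ij})_{i\in[k]}$ for all $j\ge0$ and $g\in G_j$, where $G_0=G_1=G$. See \cite[Sections 4 and 5]{BHK}.
\item[(C)] On an ergodic nilsystem, the limit over the primes equals the limit over the integers coprime to $w$, for any multiple $w$ of the number of connected components. See \cite[Section 4]{FH}.
\end{itemize}

The laws $\pi_n$ depend only on the stationary process $(F(T^nx))$, which we may realize on the two-sided shift and decompose into ergodic components. By (A), the averages of $\pi_n$ over all $n$ and over the primes converge. Call the limits $\pi_{\mathbb N}$ and $\pi_{\mathbb P}$. The next lemma is Tao's entropy decrement argument \cite{Tao} (see also \cite{McN}). We include the proof, which is short in this setting.

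\begin{lemma}\label{decrement}
We have $\pi_1(\epsilon)=\pi_{\mathbb P}(-\epsilon)$. If the model is split, then also $\pi_1=\pi_{\mathbb N}$.
\end{lemma}

\begin{proof}
For a prime $p$, let $c_p(x)$ be the indicator of the event that $F(T^{ip}x)=-\epsilon_i$ for all $i\in[k]$. Let $a_p(x)\in[0,p)$ be the residue of $-M(x)$ modulo $p$. The axioms and the invariance of $\mu$ give
\[\pi_1(\epsilon)=p\int_{p\mid M(x)}c_p\,d\mu=\int c_p(T^{a_p(x)}x)\,d\mu.\]
Let $\mathbb P_j$ be the set of primes in $(2^j,2^{j+1}]$. Put $\mathbf a_j=(a_p)_{p\in\mathbb P_j}$, $H_j=(k+1)2^{j+1}$, and $\mathbf w_j=(F(T^nx))_{1\le n\le H_j}$. Let $\mathbf I_j$ be the mutual information of $\mathbf w_j$ and $\mathbf a_j$.

The average of $c_p(T^{a_p}x)$ over $p\in\mathbb P_j$ is a function of $\mathbf w_j$ and $\mathbf a_j$. For a fixed value of $\mathbf w_j$ and uniform $\mathbf a_j$, it is an average of independent variables in $[0,1]$. Hoeffding's lemma and the variational formula for relative entropy give
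\[|\pi_1(\epsilon)-\E_{p\in\mathbb P_j}\pi_p(-\epsilon)|\ll(\mathbf I_j/|\mathbb P_j|)^{1/2}.\]
Let $s_j$ be the entropy of $\mathbf w_j$ conditional on $\mathbf a_1,\dots,\mathbf a_{j-1}$, divided by $H_j$. The $\mathbf a_j$ are independent and generate $T$-invariant partitions, and $\mathbf w_{j+1}$ consists of two translates of $\mathbf w_j$. Hence $s_{j+1}\le s_j-\mathbf I_j/H_j$, and so $\sum_j\mathbf I_j/2^j<\infty$. As $|\mathbb P_j|\asymp2^j/j$, the error above tends to zero along a subsequence. This proves the first claim.

In a split model, conditioning on $n\mid M(x)$ does not affect the signs. So $\pi_n(\epsilon)=\pi_1(\lambda(n)\epsilon)$ for every $n$. By the prime number theorem in progressions, the average of $\pi_n(\epsilon)$ over the $n$ coprime to any $w$ is therefore $(\pi_1(\epsilon)+\pi_1(-\epsilon))/2$. By (A), (C), and approximation by nilsystem factors, these averages tend to $\pi_{\mathbb P}(\epsilon)$ as $w$ runs through the factorials. Thus $\pi_{\mathbb P}=\pi_{\mathbb N}$, and this law is invariant under $\epsilon\mapsto-\epsilon$.
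\end{proof}

We will prove lower bounds, depending only on $k$, for the measure that $\pi_{\mathbb P}$ or $\pi_{\mathbb N}$ gives to a pattern or a Hamming ball. Such bounds pass to averages and limits. The $U^d$ seminorm of $F$ vanishes on almost every ergodic component. So by (A) it suffices to treat the law
\begin{equation}\label{nillaw}
\epsilon\longmapsto2^{-k}\int\prod_{i=1}^k\big(1+\epsilon_iF'(x_i)\big)\,d\nu,
\end{equation}
where $G/\Gamma$ is an ergodic nilsystem and $F':G/\Gamma\to[-1,1]$ has mean zero on almost every fiber of $G/\Gamma\to G/G_d\Gamma$. Here $\nu$ is $\nu_{\mathbb N}$ or the corresponding limit $\nu_{\mathbb P}$ over the primes.

\begin{lemma}\label{fibers}
There is a flow on $G/\Gamma$ preserving these fibers with the following property. For $\nu=\nu_{\mathbb N}$ or $\nu_{\mathbb P}$, the measure obtained by conditioning $\nu$ on the fibers containing $x_1,\dots,x_k$ is almost surely a $d$-coupling of their Haar measures.
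\end{lemma}

\begin{proof}
Each fiber is a nilmanifold of the connected group $G_d$. A flow $\exp(sv)$ on it is uniquely ergodic as soon as it is ergodic on the maximal torus quotient (see \cite{HKbook}). For a given fiber, this holds for almost every $v$ in the Lie algebra of $G_d$. By Fubini's theorem we can fix one $v$ that works for almost every fiber.

Expanding a polynomial $P$ of degree at most $d$ in the basis $\binom ij$, we see from (B) that $\nu_{\mathbb N}$ is invariant under $(\exp(P(i)v))_i$. The nilsystem permutes its $w$ connected components cyclically. By (C), $\nu_{\mathbb P}$ is $\nu_{\mathbb N}$ conditioned on the components of $x_1$ and $x_2$ differing by a unit of $\Z/w\Z$. The flow preserves components, so $\nu_{\mathbb P}$ has the same invariance. The conditional measures inherit it, because the flow preserves fibers. Taking $P$ constant shows that their marginals are invariant under the flow, and hence are Haar measures.
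\end{proof}

Given $r$, let $\psi_l(x)$ be the sum of the values at $l\in\Z/K\Z$ of the profiles of $1+F'$ and $1-F'$ on the fiber through $x$. These functions are measurable, and $\sum_l\psi_l\le4L$.

\begin{lemma}\label{variance}
For an interval $I\subseteq[k]$ and a bounded real function $\psi$ on $G/\Gamma$, the variance of $\sum_{i\in I}\psi(x_i)$ under $\nu_{\mathbb P}$ is $O(|I|L\int\psi^2)$.
\end{lemma}

\begin{proof}
Put $\mathcal D(t)=|\sum_{j\in I}e^{2\pi ijt}|^2$. By the spectral theorem and ergodicity, it suffices to show that the limiting average of $\mathcal D(pt)$ over the primes is $O(|I|L)$ for each $t\notin\Z$. For irrational $t$ it is $|I|$, by Vinogradov's theorem. If $t$ has denominator $s\ge2$, it is $\varphi(s)^{-1}\sum_{(a,s)=1}\mathcal D(a/s)$. Parseval's identity bounds this by $|I|s/\varphi(s)$, which suffices for $s\le k^2$. For $s>k^2$, expand the square. The normalized Ramanujan sum at $0<|h|<k$ is at most $1/\varphi(s/(s,h))\ll L/k$ in absolute value, so the total is $O(|I|+|I|^2L/k)$.
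\end{proof}

\begin{lemma}\label{balance}
There is a function $\mathcal E^*$ of the fibers of $x_1,\dots,x_k$, with $\int\mathcal E^*d\nu_{\mathbb P}\ll kL^4/r$, such that the functions $1+\epsilon_iF'$ on these fibers have a balancing set of weight at most $\mathcal E^*$. This set is empty if $\mathcal E^*\le r$.
\end{lemma}

\begin{proof}
Let $\beta(l)=2\int\psi_l$, which has sum at most $8L\le L^2$. For a dyadic interval $I$, put $\Sigma_{I,l}=\sum_{i\in I}\psi_l(x_i)$. Call $(I,l)$ overloaded if $\Sigma_{I,l}>r+|I|\beta(l)$. The union of the sets $I\times\{l\}$ over the overloaded pairs is balancing. Let $\mathcal E^*$ be the sum of $\Sigma_{I,l}$ over these pairs.

For an overloaded pair, $\Sigma=\Sigma_{I,l}$ satisfies $\Sigma-\E\Sigma>(\Sigma+r)/2$, so $\Sigma\le(\Sigma-\E\Sigma)^2/r$. Now apply Lemma \ref{variance}, using $\sum_I|I|\ll kL$ and $\sum_l\psi_l^2\ll L^2$.
\end{proof}

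\begin{proof}[Proof of Theorem \ref{main1}]
We may assume that $k$ is large. Take $r\asymp L^6$, so that \eqref{degree} holds. By Lemma \ref{balance}, with $\nu_{\mathbb P}$-probability at least $1/2$ the fibers admit a balancing set of weight $O(k/L^2)$. By Lemma \ref{fibers} and Theorem \ref{sieve}(2), with probability at least $4^{-k-2}$ we have $1+\epsilon_iF'(x_i)\ge k^{-2}$ for all but $O(k/L^2)$ indices. Summing over the signs at the exceptional indices, we find that \eqref{nillaw} gives measure at least $4^{-k-2}(2k^2)^{-k}$ to a Hamming ball of radius $O(k/L^2)$ about $\epsilon$.

The same bound then holds for $\pi_{\mathbb P}$, and for $\pi_1$ by Lemma \ref{decrement}. A ball of this radius has $2^{O(k/L)}$ elements, which gives the count of patterns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may take $k$ as large as the hypothesis allows. Take $r\asymp L^2$, so that \eqref{degree} holds. Color $x\in G/\Gamma$ by the vector $(\lceil K\psi_l(x)\rceil)_l$. The number of colors is bounded in terms of $k$. If $x_1,\dots,x_k$ have the same color, then the empty set is balancing, with $\beta(l)=\lceil K\psi_l(x_1)\rceil/K$.

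Let $N_0$ be the van der Waerden number for $k$-term progressions and this many colors. Let $\delta(n)$ be the probability that $T^nx,\dots,T^{kn}x$ have the same color. Every sequence $(T^{an}x)_{1\le a\le N_0}$ contains a monochromatic progression, so $N_0\sum_{b\le N_0}\delta(bn)\ge1$. Averaging over $n$ shows that the monochromatic tuples have $\nu_{\mathbb N}$-measure at least $N_0^{-3}$.

By Lemma \ref{fibers} and Theorem \ref{sieve}(1), the law \eqref{nillaw} with $\nu=\nu_{\mathbb N}$ gives every pattern measure at least $N_0^{-3}2^{-k-1}$. This bound depends only on $k$, so it holds for $\pi_{\mathbb N}$, which equals $\pi_1$ by Lemma \ref{decrement}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By summing over extensions of a pattern, we may again take $k$ as large as allowed. Take $r\asymp\sqrt k\,L^3$, so that \eqref{degree} holds. By Lemma \ref{balance}, the empty set is balancing outside a set of $\nu_{\mathbb P}$-measure $O(kL^4/r^2)=O(L^{-2})$. By Lemma \ref{fibers} and Theorem \ref{sieve}(1), the law \eqref{nillaw} gives every pattern measure at least $(1-O(L^{-2}))2^{-k}$. Hence so does $\pi_{\mathbb P}$, and so does $\pi_1$ by Lemma \ref{decrement}.
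\end{proof}

\begin{remark}
The conclusion of Theorem \ref{main2} survives multiplication of the signs by any independent sequence of signs. The models that Sawin uses to omit a prescribed pattern \cite[Theorem 3.2]{Saw} are products of this kind. So that construction cannot omit a pattern of length $d^2/(\log d)^{60}$, even if his polynomial model is replaced by another split $d$-Fourier uniform model.
\end{remark}

\begin{remark}
Logarithmic Furstenberg limits of $\lambda$ give dynamical models \cite[Remark 1.2]{Saw}. If all these limits have vanishing $U^d$ seminorm, the bound in Theorem \ref{main3} therefore holds for the lower logarithmic density of each pattern in $\lambda$ itself.
\end{remark}

\begin{remark}
The exponent $4/3$ arises only from Lemma \ref{balance}. In a model that is not split, the scales on which $F'$ oscillates may depend on a residue class, and we control this dependence only by a second moment. We expect that Theorem \ref{main2} holds for all models, but we have not proved this.
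\end{remark}

\end{document}
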